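\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[textwidth=16.5cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Uone}{\operatorname{U}(1)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\sca}{\operatorname{sc}}
\newcommand{\TCob}{T\text{-}\mathbf{Cob}}
\newcommand{\fvs}{\mathbf{FinVect}_\C}
\newcommand{\TwoVect}{2\mathbf{Vect}_\C}
\newcommand{\TwoLine}{2\mathbf{Line}}
\newcommand{\cA}{\mathcal{A}}
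\newcommand{\cB}{\mathcal{B}}

\title{A Short Construction of the Extended Homotopy\\ Quantum Field Theory of a Higher Flat Gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of M\"uller and Woike that a flat $(n-1)$-gerbe on an arbitrary space determines an invertible $n$-dimensional extended homotopy quantum field theory. Once the manifolds of codimension one and two are marked by fundamental chains, parallel transport is a number. This number is multiplicative, and for dimensional reasons it equals one on every structure bordism. The markings are then removed by a formal argument in which no coherence diagram has to be inspected. Finally, we recover the formulae of the original construction.
\end{abstract}

\tableofcontents

\section{Introduction}
A homotopy quantum field theory is a topological field theory for manifolds that carry a map to a target space $T$. The basic example is Turaev's \emph{primitive theory} \cite[I.2.1]{Tu}. It depends on a singular cocycle $\theta\in Z^n(T;\Uone)$, which may be regarded as a flat $(n-1)$-gerbe on $T$. Its value on a closed oriented $n$-manifold $M$ with a map $\psi:M\to T$ is the holonomy
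\[
\langle\psi^*\theta,[M]\rangle\in\Uone .
\]
The primitive theory describes how this number behaves when $M$ is cut along hypersurfaces. M\"uller and Woike \cite{MW} proved that one may cut once more, down to codimension two.

\begin{maintheorem}[M\"uller--Woike]
Let $n\ge2$, let $T$ be a topological space and let $\theta\in Z^n(T;\Uone)$. There is an invertible extended homotopy quantum field theory
\[
T_\theta:\TCob(n,n-1,n-2)\longrightarrow\TwoVect
\]
whose restriction to the endomorphisms of the empty manifold is the primitive theory of $\theta$.
\end{maintheorem}

In this paper we give a simpler proof. The proof in \cite{MW} works with all fundamental cycles at once. It defines functors by coends, composes them using the co-Yoneda lemma and Fubini's theorem, and glues fundamental cycles by excision and the exact sequence of a triple. The coherence axioms of a symmetric monoidal 2-functor then remain to be checked.

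We instead make one fundamental chain part of each object and each 1-morphism, and leave the 2-morphisms as they are. Likewise, we make a simple object part of each 2-line. Indicating such \emph{markings} by a dot, we obtain maps
\begin{equation}\label{zigzag}
\TCob\longleftarrow\TCob^\bullet\xrightarrow{\ \hol\ }B^2\C^\times\xleftarrow{\ \sca\ }\TwoLine^\bullet\longrightarrow\TwoVect
\end{equation}
which preserve all structure \emph{strictly}. For $\hol$ this comes down to the additivity of chains and the vanishing of $H_n$ on manifolds of smaller dimension. The two maps pointing left are bijective on 2-morphisms with given source and target. Since every coherence axiom is an equation between 2-morphisms, symmetric monoidal functors lift along them. Carrying the identity functor of $\TCob$ through \eqref{zigzag} therefore produces the field theory, together with all its coherence data.

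The proof is given in Section~\ref{secconstruction}. Beyond the definitions, it uses only textbook facts on the homology of compact manifolds. Section~\ref{seccomparison}, which is not needed for existence, shows that it yields the particular 2-vector spaces, functors and natural transformations of \cite{MW}.

The ingredients have a long history. Integration of a singular cocycle by means of fundamental cycles is due to Freed and Quinn \cite{FQ} in codimension one. Freed \cite{Fr} outlined it in all codimensions, without claiming a rigorous higher categorical treatment. Related constructions are those of Monnier \cite{Mo} and of Sharma and Voronov \cite{SV}. Our formula for the holonomy of a bordism with corners is that of \cite{MW}, up to the treatment of degenerate chains (Remark~\ref{remnormalized}). Invertible theories can also be obtained from stable homotopy theory, by Schommer-Pries' computation of the homotopy type of higher bordism categories \cite{SP2}, but that is a much deeper result than the one proved here.

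Absorbing choices into the source of a functor is the idea behind Makkai's anafunctors \cite{Ma}. Lemma~\ref{lemlift} is an elementary relative of the Whitehead theorem for symmetric monoidal bicategories \cite[Theorem~2.25]{SP1}, which we do not use. The equivalence between 2-lines and $B^2\C^\times$ is well known, see \cite[Section~4.1]{MW}. Our contribution is the factorization \eqref{zigzag} and the short proof that it permits.

\section{Extended homotopy quantum field theories}\label{secdefs}
Symmetric monoidal bicategories and their functors are defined in \cite[Chapter~2]{SP1}. Only the form of these definitions matters here. Besides its objects, 1-morphisms and 2-morphisms, a symmetric monoidal bicategory has
\begin{itemize}
\item \emph{operations}: the compositions, the tensor product and the unit object;
\item \emph{structure 1-morphisms}, indexed by tuples of objects: identities, associators, unitors, braidings and their adjoint inverses;
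\item invertible \emph{structure 2-morphisms}, indexed by tuples of objects or of 1-morphisms: identities, the constraints of composition and of the tensor product, naturality cells, units and counits, pentagonators, 2-unitors, hexagonators and syllepses.
\end{itemize}
A symmetric monoidal functor $F$ consists of its values on objects, 1-morphisms and 2-morphisms, of 1-morphisms $\chi:Fx\otimes Fy\to F(x\otimes y)$ and $\iota:1\to F1$ with adjoint inverses, and of certain invertible 2-morphisms. In both definitions, \emph{every axiom is an equation between parallel 2-morphisms}.

We write $I=[0,1]$ and denote any projection $X\times I\to X$ by $p$. Cylinders are oriented so that $\partial(X\times I)=X\times\{1\}-X\times\{0\}-\partial X\times I$, where a sum of manifolds means their union and a sign reverses the orientation.

\begin{definition}[\cite{SW,MW}]
The bicategory $\TCob=\TCob(n,n-1,n-2)$ has the following cells.
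\begin{enumerate}
\item[(0)] An object is a closed oriented $(n-2)$-manifold $S$ with a map $\xi:S\to T$.
\item[(1)] A 1-morphism $(S_0,\xi_0)\to(S_1,\xi_1)$ is a compact oriented bordism $\Sigma$ with $\partial\Sigma=S_1-S_0$, together with a map $\varphi:\Sigma\to T$ extending $\xi_0$ and $\xi_1$.
\item[(2)] A 2-morphism $(\Sigma,\varphi)\Rightarrow(\Sigma',\varphi')$ is represented by a compact oriented $n$-manifold $M$ with corners and with
\[
\partial M=\Sigma'-\Sigma+S_0\times I-S_1\times I ,
\]
together with a map $\psi:M\to T$ extending $\varphi$, $\varphi'$ and $\xi_i\circ p$. We call $(S_0\sqcup S_1)\times I$ the \emph{side} of $M$. Representatives are taken up to orientation preserving diffeomorphism and up to homotopy of $\psi$, both relative to the boundary.
\end{enumerate}
The compositions are given by gluing, where vertical composition includes a rescaling of the side in the $I$-direction. The tensor product is disjoint union. Bordisms also carry collars, which are respected by diffeomorphisms and serve to make gluing smooth.
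\end{definition}

In \cite{SW,MW} homotopy invariance is imposed on the field theory instead of being built into its source. As noted in \cite[Section~2.1]{SW}, either convention may be used. Homotopy invariance is proved in Lemma~\ref{lemhol}.

The structure morphisms of $\TCob$ are the usual ones, which we spell out. A structure 1-morphism is a \emph{constant cylinder} $(S\times I,\xi\circ p)$. One of its ends may be reparametrized by a canonical diffeomorphism that rebrackets, permutes, inserts or deletes (empty) summands.

The source and the target of a structure 2-morphism are assembled from such cylinders and from one copy of each indexing 1-morphism. Collapsing these cylinders by $p$ turns both into the same compact manifold $Y$, which comes with a map $\zeta:Y\to T$. This manifold is assembled from the indexing 1-morphisms or, if there are none, from the indexing objects. The structure 2-morphism $(M,\psi)$ is the mapping cylinder of the diffeomorphism from source to target that rescales cylinders and collars. Its map to $T$ is induced by the homotopy in $Y$ that undoes this rescaling. For instance, for the unitor $\Sigma\circ\id\Rightarrow\Sigma$ we have $Y=\Sigma$, and the homotopy runs along the collar of $\Sigma$. All we need from this description is the following.
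\begin{itemize}
\item[$(*)$] We have $\dim Y<n$, and the two collapse maps extend to a map $q:M\to Y$ which factors through $p$ on the side and satisfies $\psi=\zeta\circ q$.
\end{itemize}

The codomain $\TwoVect$ consists of finitely semisimple $\C$-linear categories, linear functors and natural transformations. Its tensor product is the Deligne product $\boxtimes$, and its unit $\fvs$ is freely generated by $\C$. The remaining structure is defined by the universal property of $\boxtimes$. Thus tensor products of functors and structure 1-morphisms come with canonical isomorphisms which give their values on pure tensors, such as $(F\boxtimes G)(a\boxtimes b)\cong Fa\boxtimes Gb$. The structure 2-morphisms are the transformations which become identities under these isomorphisms.

A \emph{2-line} is a 2-vector space with exactly one simple object up to isomorphism. The 2-lines, linear equivalences and natural isomorphisms form the Picard 2-groupoid $\TwoLine\subset\TwoVect$.

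\begin{definition}
An \emph{extended homotopy quantum field theory} with target $T$ is a symmetric monoidal functor $\TCob\to\TwoVect$. It is \emph{invertible} if its values lie in $\TwoLine$.
\end{definition}

\section{Construction of the field theory}\label{secconstruction}
Fix $\theta\in Z^n(T;\Uone)$. We construct the four maps in \eqref{zigzag} and deduce the Main Theorem as Theorem~\ref{mainthm}.

\subsection{Markings and lifts}\label{secmarkings}
Consider a map $U:\widetilde\cB\to\cB$ between the cells of two symmetric monoidal bicategories, compatible with sources and targets. We call $U$ \emph{strict} if it preserves all operations and all structure morphisms. Applying a strict map to all the data of a symmetric monoidal functor $G:\cA\to\widetilde\cB$ gives a symmetric monoidal functor $UG$. We say that a strict map has the \emph{lifting property} if each functor $\widetilde\cB(x,y)\to\cB(Ux,Uy)$ is fully faithful and surjective on objects.

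\begin{lemma}[Lifting Lemma]\label{lemlift}
Let $U$ have the lifting property and let $F:\cA\to\cB$ be a symmetric monoidal functor. Choose a lift $\widetilde Fx$ of $Fx$ for every object $x$, and a lift $\widetilde Ff:\widetilde Fx\to\widetilde Fy$ of $Ff$ for every 1-morphism $f:x\to y$. These choices extend to a symmetric monoidal functor $\widetilde F:\cA\to\widetilde\cB$ with $U\widetilde F=F$.
\end{lemma}

\begin{proof}
Lift $\chi$, $\iota$ and their adjoint inverses arbitrarily. Each remaining datum of $\widetilde F$ is a 2-morphism, whose source and target are now determined. By strictness they lie over the source and target of the corresponding datum of $F$. That datum therefore has a unique lift, which is invertible if the datum is. The two sides of any axiom for $\widetilde F$ are parallel 2-morphisms, and $U$ sends them to the two sides of the same axiom for $F$. Hence they are equal.
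\end{proof}

Suppose that every object of $\cB$ has a collection of possible \emph{markings}, and that every 1-morphism between marked objects has a non-empty collection of possible markings. Suppose also that we have a rule for marking the unit, composites, tensor products and structure 1-morphisms when their constituents or indices are marked. Let $\cB^\bullet$ consist of the marked objects, the marked 1-morphisms and \emph{all} 2-morphisms between the underlying 1-morphisms. With the structure 2-morphisms of $\cB$, this is a symmetric monoidal bicategory whatever the rule is, because its axioms are equations between 2-morphisms of $\cB$. By construction, the forgetful map $\cB^\bullet\to\cB$ is strict and has the lifting property.

\subsection{Marked bordisms}
Chains are singular chains with integer coefficients, and inclusions of subspaces are omitted from the notation. Let $X$ be a compact oriented $k$-manifold, possibly with boundary or corners. We use three standard facts \cite[Section~3.3]{Ha}:
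\begin{itemize}
\item $H_j(X)=0$ for $j>k$;
\item a class in $H_k(X,\partial X)$ is the fundamental class $[X]$ if and only if it induces the orientation in $H_k(X,X\setminus\{x\})$ at one interior point $x$ of each component, and it then does so at all interior points;
\item $\partial[X]=[\partial X]$.
\end{itemize}
A \emph{fundamental chain} of $X$ is a relative cycle representing $[X]$.

\begin{lemma}\label{lemfund}
\begin{enumerate}
\item[(a)] Every fundamental cycle of $\partial X$ is the boundary of a fundamental chain of $X$.
\item[(b)] Two fundamental chains of $X$ with the same boundary differ by a boundary.
\item[(c)] Let $X$ be glued from compact oriented $k$-manifolds $X_i$ along parts of their boundaries, and let $c_i$ be a fundamental chain of $X_i$. If the boundary of $\sum_ic_i$ lies in $\partial X$, then $\sum_ic_i$ is a fundamental chain of $X$.
\end{enumerate}
\end{lemma}

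\begin{proof}
(a) Let $b$ be the given cycle and $c$ any fundamental chain. Then $b=\partial c+\partial e$ for a chain $e$ on $\partial X$, and we take $c+e$.

(b) The class of the difference lies in the kernel of $H_k(X)\to H_k(X,\partial X)$. This kernel is the image of $H_k(\partial X)=0$.

(c) Each component of $X$ contains an interior point $x$ of some $X_i$. The other summands avoid $x$, so the sum induces the same class in $H_k(X,X\setminus\{x\})$ as $c_i$ does.
\end{proof}

Call a chain on a cylinder $X\times I$ \emph{thin} if $p_*$ sends it to zero. Since $p_*$ is a surjective quasi-isomorphism, its kernel is acyclic:
\begin{equation}\label{thin}
\text{every thin cycle is the boundary of a thin chain.}
\end{equation}
For a chain $c$ on $X$, let $c^0$ and $c^1$ be its copies at the two ends of $X\times I$. Their difference is thin. For each fundamental cycle $\sigma$ of a closed oriented $(n-2)$-manifold $S$ we can therefore fix a thin chain $\sigma^I$ on $S\times I$ with $\partial\sigma^I=\sigma^1-\sigma^0$. It is a fundamental chain, because by Lemma~\ref{lemfund}(a) it differs from one by a cycle, and $H_{n-1}(S\times I)=0$.

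\begin{definition}
A \emph{marking} of an object $(S,\xi)$ is a fundamental cycle $\sigma$ of $S$. A \emph{marking} of a 1-morphism $(\Sigma,\varphi)$ between objects marked by $\sigma_0$ and $\sigma_1$ is a fundamental chain $\mu$ of $\Sigma$ with $\partial\mu=\sigma_1-\sigma_0$.
\end{definition}

Markings exist by Lemma~\ref{lemfund}(a). We mark the empty manifold by $0$, composites and disjoint unions by the sum of the given markings (Lemma~\ref{lemfund}(c)), and a structure 1-morphism by $\sigma^I$, where $\sigma$ marks its source. This defines $\TCob^\bullet$.

\subsection{Holonomy of 2-morphisms}
Let $(M,\psi):(\Sigma,\varphi,\mu)\Rightarrow(\Sigma',\varphi',\mu')$ represent a 2-morphism of $\TCob^\bullet$. A fundamental chain $\nu$ of $M$ is \emph{admissible} if
\[
\partial\nu=\mu'-\mu+\beta\qquad\text{for a thin chain $\beta$ on the side of $M$.}
\]
By Lemma~\ref{lemfund}(c), the cycle $\mu'-\mu+\sigma_0^I-\sigma_1^I$ is fundamental for $\partial M$. By Lemma~\ref{lemfund}(a), there is thus an admissible chain with
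\begin{equation}\label{standardside}
\beta=\sigma_0^I-\sigma_1^I .
\end{equation}
For any admissible $\nu$ we put
\[
\hol(M,\psi):=\langle\psi^*\theta,\nu\rangle .
\]

\begin{lemma}\label{lemhol}
This number is independent of $\nu$. It is invariant under diffeomorphisms and under homotopies of $\psi$ relative to the boundary.
\end{lemma}

\begin{proof}
Let $\widetilde\nu$ be another admissible chain, with side term $\widetilde\beta$. By \eqref{thin} we have $\widetilde\beta-\beta=\partial e$ for a thin chain $e$ on the side. Then $\widetilde\nu-\nu-e$ is a boundary by Lemma~\ref{lemfund}(b), and $\psi_*e=0$ because $\psi$ factors through $p$ on the side. Since $\theta$ is trivial on boundaries, $\nu$ and $\widetilde\nu$ give the same number.

Diffeomorphisms preserve admissibility. Finally, let $h:M\times I\to T$ be a homotopy from $\psi$ to $\psi'$ relative to $\partial M$. Choose a thin chain $b$ on $\partial M\times I$ with $\partial b=\partial\nu^1-\partial\nu^0$. Then $\nu^1-\nu^0-b$ is a thin cycle on $M\times I$, hence a boundary. As $h_*b=0$, its image under $h_*$ is $\psi'_*\nu-\psi_*\nu$.
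\end{proof}

Let $B^2\C^\times$ be the symmetric monoidal bicategory with one object, one 1-morphism and 2-morphisms $\C^\times$. Both compositions and the tensor product are multiplication, and every structure 2-morphism is $1$.

\begin{lemma}\label{lemstrict}
The map $\hol:\TCob^\bullet\to B^2\C^\times$ is strict.
\end{lemma}

\begin{proof}
Given a vertical composite, a horizontal composite or a disjoint union of two 2-morphisms, choose admissible chains for both as in \eqref{standardside} and add them. In the boundary of the sum, the marking of the common 1-morphism cancels in the first case, and the chain $\sigma^I$ on the common side cancels in the second. The remaining side terms are thin, since rescaling $I$ commutes with $p$. By Lemma~\ref{lemfund}(c) the sum is admissible. So $\hol$ is multiplicative in all three cases.

Now let $(M,\psi)$ be a structure 2-morphism with admissible chain $\nu$, and let $q:M\to Y$ be as in $(*)$. The side term and the markings of the collapsed cylinders are thin, so $q_*$ sends them to zero. Hence $q_*\mu$ and $q_*\mu'$ are both the sum of the markings of the indexing 1-morphisms, and $q_*\nu$ is a cycle. It is a boundary because $H_n(Y)=0$. Therefore $\hol(M,\psi)=\langle\zeta^*\theta,q_*\nu\rangle=1$.
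\end{proof}

\subsection{Marked 2-lines}
A \emph{marking} of a 2-line $L$ is a simple object $\ell$. A \emph{marking} of an equivalence $F:(L_0,\ell_0)\to(L_1,\ell_1)$ is an isomorphism $u:\ell_1\to F\ell_0$. We mark the unit by $\C$, a composite $(G,v)\circ(F,u)$ by $G(u)\circ v$, tensor products by the tensor products of the markings, and structure 1-morphisms by their canonical isomorphisms on pure tensors. This defines $\TwoLine^\bullet$.

A 2-morphism $\eta:(F,u)\Rightarrow(F',u')$ has a \emph{scalar} $\sca(\eta)\in\C^\times$, defined by
\[
\eta_{\ell_0}\circ u=\sca(\eta)\,u' .
\]

\begin{lemma}\label{lemscalar}
The map $\sca:\TwoLine^\bullet\to B^2\C^\times$ is strict and has the lifting property.
\end{lemma}

\begin{proof}
Scalars multiply under both compositions and under $\boxtimes$, because all functors are linear and because composition and $\boxtimes$ are bilinear. Structure 2-morphisms are identities on pure tensors, so their scalar is $1$. Any two 2-lines are equivalent, and any equivalence can be marked. Lastly, a natural transformation between linear functors on $L_0$ is the same thing as its component at $\ell_0$. So each scalar belongs to exactly one 2-morphism $(F,u)\Rightarrow(F',u')$.
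\end{proof}

\subsection{The Main Theorem}
Fix a marking $\sigma_x$ of every object $x$ of $\TCob$, and then a marking $\mu_f$ of every 1-morphism $f$. No compatibility with gluing or disjoint union is required.

\begin{theorem}\label{mainthm}
Assign to each object $x$ of $\TCob$ any marked 2-line $T_\theta(x)$, and to each 1-morphism $f:x\to y$ any marked equivalence $T_\theta(f):T_\theta(x)\to T_\theta(y)$. For example, take $(\fvs,\C)$ and its identity throughout. Let $T_\theta(M,\psi)$ be the natural isomorphism with scalar $\hol(M,\psi)$. These assignments extend to an invertible extended homotopy quantum field theory
\[
T_\theta:\TCob(n,n-1,n-2)\longrightarrow\TwoVect .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemlift} to the identity functor of $\TCob$ and the fixed markings. This gives a symmetric monoidal functor $s:\TCob\to\TCob^\bullet$ which is the identity on 2-morphisms. By Lemma~\ref{lemstrict}, ${\hol}\circ s$ is a symmetric monoidal functor to $B^2\C^\times$. By Lemmas~\ref{lemscalar} and~\ref{lemlift}, it lifts along $\sca$ to a symmetric monoidal functor $\TCob\to\TwoLine^\bullet$ with the prescribed values. Now forget the markings.
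\end{proof}

The coherence isomorphisms can be read off from this proof. We do so for composition. Write $\hol_{\mu,\mu'}$ to display the markings. If $\lambda$ and $\lambda'$ are $n$-chains on $\Sigma$ and $\Sigma'$, then replacing $\nu$ by $\nu+\lambda'-\lambda$ shows that
\begin{equation}\label{change}
\hol_{\mu+\partial\lambda,\,\mu'+\partial\lambda'}(M,\psi)=\langle\varphi'^*\theta,\lambda'\rangle\,\langle\varphi^*\theta,\lambda\rangle^{-1}\,\hol_{\mu,\mu'}(M,\psi).
\end{equation}
For $g\circ f=(\Sigma,\varphi)$, the constraint $s(g)\circ s(f)\Rightarrow s(g\circ f)$ is the identity 2-morphism, regarded as going from the marking $\mu_f+\mu_g$ to the marking $\mu_{g\circ f}$. By \eqref{change} and Lemma~\ref{lemstrict},
\begin{equation}\label{compositor}
\sca\bigl(T_\theta(g)\circ T_\theta(f)\Rightarrow T_\theta(g\circ f)\bigr)=\langle\varphi^*\theta,\lambda\rangle,
\qquad\text{where }\ \partial\lambda=\mu_{g\circ f}-\mu_f-\mu_g .
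\end{equation}

\begin{proposition}
The restriction of $T_\theta$ to the endomorphisms of the empty manifold is the primitive theory of $\theta$.
\end{proposition}

\begin{proof}
The primitive theory assigns to a closed $(\Sigma,\varphi)$ the vector space spanned by symbols $[\mu]$, one for each fundamental cycle, subject to
\begin{equation}\label{line}
[\mu]=\langle\varphi^*\theta,\lambda\rangle\,[\mu+\partial\lambda].
\end{equation}
By Lemma~\ref{lemfund}(b) and $H_n(\Sigma)=0$, each $[\mu]$ is a basis. A bordism acts by $[\mu]\mapsto\langle\psi^*\theta,\nu\rangle[\mu']$, where $\nu$ is a fundamental chain with $\partial\nu=\mu'-\mu$. The monoidal structure is the addition of cycles.

For $f=(\Sigma,\varphi)$ closed, $T_\theta(f)$ is the tensor product with the line $\Hom(\ell,T_\theta(f)\ell)$, where $\ell$ marks $T_\theta(\emptyset)$. Identify this line with the one above by sending the marking of $T_\theta(f)$ to $[\mu_f]$. The actions of bordisms then agree by the definition of $\hol$. Composition of endomorphisms of $\emptyset$ is disjoint union, so the monoidal structures agree by \eqref{compositor} and \eqref{line}.
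\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
Up to symmetric monoidal equivalence, $T_\theta$ does not depend on the markings $\sigma_x,\mu_f$ or on the chosen lifts. Indeed, a symmetric monoidal transformation also consists of 1-morphisms and 2-morphisms subject to equations between 2-morphisms, so it lifts by the proof of Lemma~\ref{lemlift}. Carrying the identity transformation of the identity functor through \eqref{zigzag} gives a transformation between any two of the resulting theories. Its components lie in $\TwoLine$, so they are equivalences.
\end{remark}

\section{Comparison with the construction by coends}\label{seccomparison}
Theorem~\ref{mainthm} allows any choice of 2-lines and equivalences. We now insert those of \cite[Section~3]{MW}, whose definitions we first recall.

For an object $(S,\xi)$, consider the linear category whose objects are the markings $\sigma$. The space $\Hom(\sigma,\sigma')$ is spanned by symbols $[\tau]$ for the chains with $\partial\tau=\sigma'-\sigma$, subject to $[\tau+\partial\lambda]=\langle\xi^*\theta,\lambda\rangle[\tau]$. Composition is addition. Since $H_{n-1}(S)=H_n(S)=0$, each $[\tau]$ is an isomorphism and a basis of its morphism space. So the additive completion $T_\theta(S,\xi)$ is a 2-line in which every $\sigma$ is simple.

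For a 1-morphism $(\Sigma,\varphi)$, let $\Sigma^\varphi(\sigma_1,\sigma_0)$ be the line spanned by its markings modulo \eqref{line}. A morphism $[\tau]$ acts by $[\mu]\mapsto[\mu-\tau]$, contravariantly in $\sigma_1$ and covariantly in $\sigma_0$. The object $T_\theta(\Sigma,\varphi)\sigma_0$ is the coend of $\Sigma^\varphi(\sigma_1,\sigma_0)\otimes\sigma_1$ over $\sigma_1$, that is, the object representing $\Sigma^\varphi(-,\sigma_0)$. It is simple, and each marking $\mu$ gives an isomorphism $u_\mu:\sigma_1\to T_\theta(\Sigma,\varphi)\sigma_0$. For chains $\tau_i$ on $S_i$, these isomorphisms satisfy
\begin{equation}\label{urelations}
u_\mu=\langle\varphi^*\theta,\lambda\rangle\,u_{\mu+\partial\lambda},\qquad
u_{\mu+\tau_1}\circ[\tau_1]=u_\mu,\qquad
T_\theta(\Sigma,\varphi)[\tau_0]\circ u_\mu=u_{\mu-\tau_0}.
\end{equation}

\begin{proposition}\label{propcomparison}
These 2-lines and functors are the values of an invertible extended homotopy quantum field theory which is given on 2-morphisms by
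\begin{equation}\label{MWformula}
T_\theta(M,\psi)_{\sigma_0}\circ u_\mu=\hol_{\mu,\mu'}(M,\psi)\,u_{\mu'}
\end{equation}
for all markings $\sigma_0,\sigma_1,\mu,\mu'$. Its composition constraints and its equivalences $\chi$ are given by the addition of chains.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{mainthm}, marking $T_\theta(x)$ by $\sigma_x$ and $T_\theta(f)$ by $u_{\mu_f}$. Then \eqref{MWformula} holds for the fixed markings. By \eqref{change} and \eqref{urelations}, it persists when $\mu$ or $\mu'$ is changed by a boundary. It also persists when $(\sigma_0,\sigma_1)$ is replaced by $(\sigma_0+\partial\tau_0,\sigma_1+\partial\tau_1)$ and $\tau_1-\tau_0$ is added to both $\mu$ and $\mu'$. Indeed, an admissible chain stays admissible because $\tau_i^1-\tau_i^0$ is thin, so the claim follows from \eqref{urelations} and the naturality of $T_\theta(M,\psi)$. By Lemma~\ref{lemfund}(b), these changes reach all markings.

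By \eqref{compositor} and \eqref{urelations}, the composition constraint carries the composite of $u_{\mu_f}$ and $u_{\mu_g}$ to $u_{\mu_f+\mu_g}$. The lift of $\chi$ in Lemma~\ref{lemlift} is arbitrary, so we may take $\sigma\boxtimes\sigma'\mapsto\sigma+\sigma'$ with any marking.
\end{proof}

\begin{remark}\label{remnormalized}
Formula \eqref{MWformula} is the definition on 2-morphisms in \cite[Section~3.3]{MW}, where the prism $(-1)^{n-2}\sigma\times[0,1]$ takes the place of $\sigma^I$. This prism is thin in the complex of normalized chains, for which the proof of Lemma~\ref{lemhol} holds verbatim. So the two formulae agree whenever $\theta$ is trivial on degenerate simplices.

For other cocycles the side term should be read as a thin chain. To see why, let $n=2$, let $\theta$ be the coboundary of a cochain $a$, and let $c_t$ be the constant 1-simplex at $t\in T$. With the unmodified prism, the identity 2-morphism of a path from $t$ to $t'$ would have the scalar $a(c_t)/a(c_{t'})$, which need not be $1$. With thin chains no normalization of $\theta$ is needed.
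\end{remark}

\end{document}
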